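\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Exc}{\mathrm{Exc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal sets for sums of fractional eigenvalues]{A short proof of the regularity of optimal sets for sums of fractional eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q10, 35R11, 35R35, 47A75}
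\keywords{Shape optimization, fractional Laplacian, thin one-phase problem, singular set, entropy}

\begin{abstract}
We give a short proof of Tortone's regularity theorem for the sets $\Omega\subset D$ that minimize
$$\lambda_1^s(\Omega)+\dots+\lambda_m^s(\Omega)+\Lambda|\Omega|,$$
where $\lambda_i^s$ are the Dirichlet eigenvalues of the fractional Laplacian. We first show that the principal eigenfunction almost minimizes the scalar thin one-phase functional. Trapping an exact minimizer between two translates of this eigenfunction then gives the $C^{1,\alpha}$ regularity of the regular part of $\p\Omega$, with no viscosity formulation and no linearization. A single entropy computation along the heat flow shows that the perimeter of $\Omega$ and the $(n-n^*)$-dimensional measure of the singular set are locally finite.
\end{abstract}
\maketitle

\section{Introduction}

A basic question in spectral shape optimization is whether the sets that minimize a function of Dirichlet eigenvalues are smooth. For the Laplacian, minimizers exist among the quasi-open subsets of a box \cite{BD}. Their boundaries were studied in \cite{BL} for the first eigenvalue and in \cite{KL,MTV} for the sum of the first $m$ eigenvalues, by viewing the eigenfunctions as solutions of a one-phase free boundary problem.

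For the fractional Laplacian, distant components of a set interact, which already affects the existence theory \cite{BP,PS}. The relevant free boundary problem is the thin one-phase problem of Caffarelli, Roquejoffre and Sire \cite{CRS}. Its minimizers were analysed in \cite{DS15,DSS,EKPSS}, and parts of that analysis have been extended to almost-minimizers \cite{AS,DSalm} and to systems \cite{DT}.

Let $s\in(0,1)$ and $\Lambda>0$, and let $D\subset\R^n$ be bounded and open. We consider
\begin{equation}\label{shape}
\min\big\{\lambda_1^s(\Omega)+\dots+\lambda_m^s(\Omega)+\Lambda|\Omega|\ :\ \Omega\subset D\ \text{$s$-quasi-open}\big\},
\end{equation}
where $\lambda_i^s(\Omega)$ is the $i$-th eigenvalue of $(-\Delta)^s$ with zero data outside $\Omega$. The regularity theory for \eqref{shape} is due to Tortone \cite{T}. Our purpose is to prove his results in a simpler way.

\subsection*{Main results and organization of the paper}
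Let $V=(v^1,\dots,v^m)$ be the first $m$ orthonormal eigenfunctions of an optimal set $\Omega$, and let $G$ be their Caffarelli--Silvestre extension. As in \cite{T}, we identify $\Omega$ with $\{V\ne0\}$, from which it differs by a null set.

\begin{thm}\label{main1}
Problem \eqref{shape} has a solution. For every solution $\Omega$, the vector $G$ is locally $C^{0,s}$ in $\R^{n+1}\setminus(\p D\times\{0\})$, the set $\Omega$ is open, and $|\{v^i\neq0\}|=|\Omega|$ for $i=1,\dots,m$.
\end{thm}

Let $n^*\ge3$ be the first dimension in which the scalar thin one-phase problem has a singular minimizing cone (see Subsection \ref{sub:scalar}). The main theorem is the following.

\begin{thm}\label{main2}
Every solution $\Omega$ of \eqref{shape} has locally finite perimeter in $D$, and $\p\Omega\cap D$ is the disjoint union of two sets $\Reg$ and $\Sing$ with these properties.
\begin{enumerate}
\item[1.] $\Reg$ is open in $\p\Omega$ and is locally the graph of a $C^{1,\alpha}$ function, with $\alpha=\alpha(n,s)>0$.
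\item[2.] At each point of $\Sing$, the Lebesgue density of $\Omega$ exists and lies strictly between $1/2$ and $1$. Moreover, for every compact $K\subset D$:
\begin{itemize}
\item if $n<n^*$, then $\Sing$ is empty;
\item if $n=n^*$, then $\Sing\cap K$ is finite;
\item if $n>n^*$, then $\mathcal H^{n-n^*}(\Sing\cap K)<\infty$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}
Both theorems are interior results, as are the arguments of \cite{T}. The H\"older estimate is called local in the abstract of \cite{T} and is stated on $\R^{n+1}$ in its Theorem 1.1; Remark \ref{corner} shows that it can fail at $\p D$. Likewise, for $n=n^*$, finiteness means that singular points do not accumulate inside $D$, which is what is shown in \cite{T}. For $n>n^*$, the dimension reduction in \cite{T} yields $\mathcal H^{n-n^*+t}(\Sing)=0$ for $t>0$. We prove the stronger assertion made in its theorem, and in fact a bound on the Minkowski content.
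\end{rem}

The proof in \cite{T} develops a viscosity theory for the vector $G$, with a Harnack inequality for flat solutions, a linearized problem and an improvement of flatness. The known proofs for scalar almost-minimizers \cite{AS,DSalm} also adapt the improvement of flatness scheme. For exact scalar minimizers, the measure of the singular set is bounded in \cite{EKPSS} by the quantitative stratification and Reifenberg theorems of Naber and Valtorta \cite{NV}, following \cite{EE}. We replace these arguments by three steps.

\emph{Reduction to one function.} The quotients $v^i/v^1$ are H\"older continuous at $\p\Omega$, so the first eigenfunction is a scalar almost-minimizer. This use of a boundary Harnack principle comes from the local case \cite{MTV}. Here it needs no information on the geometry of $\Omega$.

\emph{Counting by entropy.} We run the heat flow from a separated set of singular points and differentiate its entropy twice. The Weiss formula controls the resulting error term, and this bounds the number of points. The way the Weiss formula enters is modelled on the $L^2$ subspace approximation of \cite{NV}, and the entropy identity is classical \cite{V}. For a different use of entropy along a heat flow in geometric measure theory, see \cite{DGPR}.

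\emph{Comparison with translates.} Near a regular point, the eigenfunction increases under translation by a very small vector. This traps the free boundary of an exact minimizer between two nearby translates of $\p\Omega$, and the regularity of the former passes to the latter. Monotonicity above a small scale is an idea of Caffarelli \cite{Ca}.

To our knowledge the last two arguments are new. The only free boundary results we quote concern exact scalar minimizers. They are listed in Theorem \ref{scalar}, and \cite{T} relies on the same scalar theory. No result of \cite{T}, and none on almost-minimizers or systems, is used.

Section \ref{sec:prop} contains existence and almost-minimality, and Section \ref{sec:hold} the proof of Theorem \ref{main1}. Section \ref{sec:red} reduces the problem to a scalar one, and Section \ref{sec:blow} treats blow-ups. The counting argument is in Section \ref{sec:size}. Section \ref{sec:reg} deals with $\Reg$ and concludes the proof of Theorem \ref{main2}.

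\subsection*{Notations}
We write $X=(x,y)\in\R^n\times\R$ and identify $\R^n$ with $\{y=0\}$. For $z\in\R^n$, $B_r(z)$ is a ball of $\R^{n+1}$, $\B_r(z)=B_r(z)\cap\R^n$, and $\omega_n=|\B_1|$. Functions on $\R^{n+1}$ are even in $y$, and sets such as $\{h>0\}$ are always taken in $\R^n$. We put
$$[v]^2=\iint|v(x)-v(x')|^2k(x-x')\,dx\,dx',\qquad k(x)=\tfrac12C(n,s)|x|^{-n-2s},$$
the quadratic form of $(-\Delta)^s$. The space $H^s_0(A)$ consists of the functions in $H^s(\R^n)$ that vanish quasi-everywhere outside $A$.

Let $a=1-2s$ and $L_a=\operatorname{div}(|y|^a\nabla)$, and let $H^{1,a}$ be the Sobolev space with weight $|y|^a$. The derivative $\p_y^ah=\lim_{y\to0^+}y^a\p_yh$ is understood weakly. We use the standard theory of $L_a$ \cite{FKS,HKM}: the maximum principle, Harnack's inequality, and the interior bound of a nonnegative subsolution by its weighted $L^1$ norm.

Throughout, $K$ is an arbitrary compact subset of $D$. The positive constants $c,C,r_0$ may depend on $K$, $\Omega$ and the data. A constant is \emph{universal} if it depends only on $n$ and $s$.

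\section{The eigenfunctions as almost-minimizers}\label{sec:prop}

For $W\in H_0^s(D;\R^m)$, set $\mathcal F(W)=[W]^2+\Lambda|\{W\ne0\}|$. We call $W$ orthonormal if its components are orthonormal in $L^2$.

\begin{prop}\label{exist}
Problem \eqref{shape} has a solution. If $\Omega$ is a solution, then $V$ minimizes $\mathcal F$ among orthonormal vectors, $|\Omega\setminus\{V\neq0\}|=0$, and $V$ is bounded.
\end{prop}

\begin{proof}
The sum $\sum_{i\le m}\lambda_i^s(A)$ is the minimum of $[W]^2$ over orthonormal $W\in H^s_0(A;\R^m)$, and $\{W\neq0\}$ is $s$-quasi-open. So the infimum in \eqref{shape} equals the infimum of $\mathcal F$ over orthonormal vectors. The latter is attained, by the compact embedding $H^s_0(D)\subset L^2$ and Fatou's lemma. This proves all the claims except the last.

Let $v$ be an eigenfunction with eigenvalue $\lambda$, and let $T=(1+\lambda)(1+(-\Delta)^s)^{-1}$ on $\R^n$, an operator that preserves positivity. Testing the equation of $\pm v-T|v|$ with its positive part, which lies in $H_0^s(\Omega)$, gives $|v|\le T|v|$. Hence $|v|\le T^j|v|\in H^{2sj}(\R^n)\subset L^\infty$ for large $j$.
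\end{proof}

From now on $\Omega=\{V\neq0\}$ is a fixed solution. Since $[\,|v|\,]<[v]$ when $v$ changes sign, we may assume $v^1\ge0$.

\begin{prop}\label{almost}
For every $W\in H_0^s(D;\R^m)$ we have $\mathcal F(V)\le\mathcal F(W)+C\|W-V\|_{L^1}$.
\end{prop}

\begin{proof}
Let $t=2\|V\|_{L^\infty}\|W-V\|_{L^1}$. We show that $(1-t)\mathcal F(V)\le\mathcal F(W)$, and we may assume $t<1$. For every unit $\xi\in\R^m$,
$$\int(\xi\cdot W)^2\ge1+2\int(\xi\cdot V)\,\xi\cdot(W-V)\ge1-t.$$
So the Gram matrix $A$ of $W$ satisfies $A\ge(1-t)I$. The vector $A^{-1/2}W$ is orthonormal and has the same zeros as $W$. Therefore $\mathcal F(V)\le\mathcal F(A^{-1/2}W)\le\mathcal F(W)/(1-t)$.
\end{proof}

\subsection{The extension}
The extension of $v$ is $Ev(\cdot,y)=\mathcal P(\cdot,y)*v$, where $\mathcal P(X)=c_{n,s}|y|^{2s}|X|^{-n-2s}$. By \cite{CS}, it is $L_a$-harmonic off $\R^n$, it minimizes $\int|y|^a|\nabla h|^2$ among functions with trace $v$, and this minimum is $2[v]^2/d_s$ for a constant $d_s>0$. We normalize $G=(g^1,\dots,g^m)=\sqrt{d_s/(2\Lambda)}\,EV$ and set
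$$\J(H,B)=\int_B|y|^a|\nabla H|^2\,dX+|\{H\neq0\}\cap B|.$$
Then
\begin{equation}\label{eq}
L_ag^i=0\ \text{ off }\R^n,\qquad -\p_y^ag^i=d_s^{-1}\lambda_i^s(\Omega)\,g^i\ \text{ in }\Omega,\qquad g^i=0\ \text{ in }\R^n\setminus\Omega.
\end{equation}
For $z\in K$, $r\le r_0$ and $H-G\in H_0^{1,a}(B_r(z))$, Proposition \ref{almost} gives
\begin{equation}\label{almostloc}
\J(G,B_r(z))\le\J(H,B_r(z))+C\|H-G\|_{L^1(\B_r(z))}.
\end{equation}

\subsection{Exact scalar minimizers}\label{sub:scalar}
A \emph{minimizer} in a ball $B$ is a scalar function $w\ge0$ that minimizes $\J(\cdot,B)$ for its own boundary values. A \emph{cone} is an $s$-homogeneous minimizer in every $B_R$ whose trace is not identically zero. Its \emph{density} is $|\{w>0\}\cap\B_1|/\omega_n$. The \emph{half-plane solutions} are the cones
$$U_\nu(x,y)=c_s\Big(x\cdot\nu+\sqrt{(x\cdot\nu)^2+y^2}\Big)^s,\qquad|\nu|=1,$$
for a suitable $c_s>0$. Note that $\p_\nu U_\nu>0$ off $\R^n$. Finally, $n^*\le\infty$ is the least $n$ for which there is any other cone.

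\begin{thm}[\cite{CRS,DSS,EKPSS}]\label{scalar}
Let $w$ be a minimizer in $B_1$ with $\J(w,B_1)\le E_0$. There are positive constants $c_0,\bar\eps,C_0$, depending only on $n,s,E_0$, and universal constants $\gamma,\delta_0\in(0,1)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $x\in\p\{w>0\}\cap\B_{1/2}$ and $r<c_0$, then $c_0\le|\{w>0\}\cap\B_r(x)|/|\B_r|\le1-c_0$.
\item[(b)] If $\{x_n>\bar\eps\}\subset\{w>0\}\subset\{x_n>-\bar\eps\}$ in $\B_1$, then $\{w>0\}=\{x_n>f(x_1,\dots,x_{n-1})\}$ in $\B_{1/2}$, with $\|f\|_{C^{1,\gamma}}\le C_0$.
\item[(c)] Every cone is a half-plane solution or has density at least $1/2+\delta_0$.
\item[(d)] We have $n^*\ge3$. A cone that depends only on $y$ and on fewer than $n^*$ of the variables $x_i$ is a half-plane solution.
\end{enumerate}
\end{thm}

Part (a) is from \cite{CRS}; see also \cite[Theorem 2.3]{EKPSS}. Part (b) is \cite[Theorem 1.1]{DSS}, with the estimate given by iterating \cite[Theorem 5.1]{DSS}; it applies to minimizers by \cite[Theorem 2.4]{EKPSS}. For (c) see \cite[Section 5.2]{EKPSS}, and for (d) see \cite[Sections 4.1 and 6]{EKPSS}.

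\section{H\"older continuity and non-degeneracy}\label{sec:hold}

\subsection{Optimal regularity}
We use a Campanato iteration, as in \cite{Al,AS}.

\begin{prop}\label{holder}
For $z\in K$ and $r\le r_0$ we have $\J(G,B_r(z))\le Cr^n$. Moreover, $G$ is locally $C^{0,s}$ in $\R^{n+1}\setminus\p D$.
\end{prop}

\begin{proof}
Let $I(r)=r^{-n}\int_{B_r(z)}|y|^a|\nabla G|^2$, and let $H$ be the $L_a$-harmonic replacement of $G$ in $B_r(z)$. Both functions are bounded, so \eqref{almostloc} gives $\int_{B_r(z)}|y|^a|\nabla(G-H)|^2\le Cr^n$. The energy of the even $L_a$-harmonic function $H$ in $B_{\rho r}(z)$ is at most $\rho^{n+1+a}$ times its energy in $B_r(z)$ \cite[Theorem 2.6]{CRS}. Hence
$$I(\rho r)\le2\rho^{1+a}I(r)+C\rho^{-n}.$$
Fixing $\rho$ with $2\rho^{1+a}\le1/2$ and iterating, we get $I\le C$.

The trace and Poincar\'e inequalities now give $\inf_{\xi\in\R^m}\int_{\B_r(z)}|G-\xi|^2\le Cr^{n+2s}$. By Campanato's criterion $V$ is locally $C^{0,s}$ in $D$, and hence in $\R^n\setminus\p D$. Near a point of this set, write $V=V_1+V_2$, where $V_1\in C^{0,s}(\R^n)$ and $V_2$ is bounded and vanishes near the point. Then $EV_1(X)=\int\mathcal P(\zeta,1)V_1(x+|y|\zeta)\,d\zeta$ is $C^{0,s}$, because $\int\mathcal P(\zeta,1)|\zeta|^sd\zeta<\infty$. Near the point, $EV_2$ is $|y|^{2s}$ times a smooth function.
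\end{proof}

\subsection{Non-degeneracy}

\begin{prop}\label{nondeg}
Let $r\le r_0$. If $z\in\overline\Omega\cap K$, then $|\Omega\cap\B_r(z)|\ge cr^n$. If $z\in\p\Omega\cap K$, then also $\int_{\B_r(z)}|V|\ge cr^{n+s}$.
\end{prop}

\begin{proof}
Let $z\in K$ and $\delta(r)=|\Omega\cap\B_r(z)|/|\B_r|$, and suppose that $V$ vanishes somewhere in $\B_r(z)$. Then $|V(x)|\le C(r+|x-z|)^s$ on $\R^n$. Take $0\le\psi\le1$ with $\psi=0$ in $\B_{r/2}(z)$, $\psi=1$ outside $\B_r(z)$ and $|\nabla\psi|\le2/r$. Testing the equation of $v^i$ with $\psi^2v^i$ gives the localization formula
$$[\psi V]^2=\sum_i\lambda_i^s(\Omega)\int(\psi v^i)^2+\iint V(x)\cdot V(x')\,(\psi(x)-\psi(x'))^2k(x-x')\,dx\,dx'.$$
The sum is at most $[V]^2$. In the double integral one of the two points lies in $\B_r(z)$. Integrating first in the other one, we bound it by $Cr^{-s}\int_{\B_r(z)}|V|$. Proposition \ref{almost} with $W=\psi V$ therefore yields
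\begin{equation}\label{cut}
\delta(r/2)\le Cr^{-n-s}\int_{\B_r(z)}|V|.
\end{equation}
If $\delta(r)<1$, each point of $\B_r(z)$ is within distance $C\delta(r)^{1/n}r$ of a zero of $V$, so \eqref{cut} gives $\delta(r/2)\le C\delta(r)^{1+s/n}$. If $\delta(r)$ is below a suitable constant $c$, it follows that $\delta(2^{-j}r)\to0$, and so $z$ is not in the open set $\Omega$. This proves the first claim for $z\in\Omega$, and by continuity for $z\in\overline\Omega$. The second follows from the first and \eqref{cut}.
\end{proof}

\subsection{Unique continuation}

\begin{prop}\label{ucp}
For each $i$, the set $\Omega\cap\{v^i=0\}$ has measure zero.
\end{prop}

\begin{proof}
Let $\B_{2R}(z)\subset\Omega$, and let $h$ solve the first two equations of \eqref{eq} in $B_{2R}(z)$. Test with $\phi^2h$, where $\phi$ is a cutoff. If $R$ is small, the trace inequality absorbs the boundary term, and in weighted $L^2$ norms
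$$\|\nabla h\|_{B_\rho(z)}\le C(\rho'-\rho)^{-1}\|h\|_{B_{\rho'}(z)}\qquad\text{for }R\le\rho<\rho'\le2R.$$
By difference quotients, this applies to all the $x$-derivatives of $g^i$. Using it on $j+1$ equally spaced radii and taking traces, we get $\|\nabla^jv^i\|_{L^2(\B_R(z))}\le C^{j+1}j!$. So $v^i$ is analytic in $\Omega$.

If $v^i$ vanished on a subset of $\Omega$ of positive measure, then $v^i$ and $(-\Delta)^sv^i$ would both vanish in a ball. A function in $H^s(\R^n)$ with this property is identically zero \cite[Theorem 1.2]{GSU}.
\end{proof}

Theorem \ref{main1} follows from Propositions \ref{exist}, \ref{holder} and \ref{ucp}.

\begin{rem}\label{corner}
The $C^{0,s}$ estimate can fail at $\p D$. Let $n=2$ and $m=1$, and let $D$ be the union of two distinct overlapping unit discs. Let $u$ be its normalized first eigenfunction and $d=\dist(\cdot,\R^2\setminus D)$. Hopf's lemma in each disc gives $u\ge cd^s$. Restricting the double integral to $D\times(\R^2\setminus D)$ gives $[\phi]^2\ge c\int\phi^2d^{-2s}$ for $\phi\in H^s_0(D)$.

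Write $v^1=tu+\phi$ with $\phi\perp u$. By the spectral gap of $D$ and optimality,
$$c[\phi]^2\le\lambda_1^s(\Omega)-\lambda_1^s(D)\le\Lambda|D\setminus\Omega|,$$
with $c$ independent of $\Lambda$. For small $\Lambda$ this forces $t^2\ge1/2$. As $\phi=-tu$ in $D\setminus\Omega$, we then also have $[\phi]^2\ge c|D\setminus\Omega|$. Thus $\phi=0$ and $v^1=u$ when $\Lambda$ is small. But at each corner $D$ contains a sector of opening larger than $\pi$. By the boundary Harnack principle and \cite{BB}, along the axis of this sector $u$ is bounded below by a power of the distance to the corner with exponent less than $s$.
\end{rem}

\section{Reduction to the first eigenfunction}\label{sec:red}

The next lemma is a version of a well-known positivity lemma for the thin obstacle problem \cite{ACS,CSS}. We shall use it again in Section \ref{sec:reg}. Put $\bar X=(0,1/2)\in\R^n\times\R$.

\begin{lem}\label{pos}
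There is a universal $\eta>0$ with the following property. Let $h\in C(B_1)\cap H^{1,a}(B_1)$ be $L_a$-harmonic off $\R^n$, with $h(\bar X)>0$,
$$\int_{B_1}|y|^ah^-\le\eta\,h(\bar X),\qquad\text{and}\qquad\p_y^ah\le\eta\,h(\bar X)\ \text{ in }\B_1\cap\{h<0\}.$$
Then $h\ge0$ in $B_{1/4}$.
\end{lem}

\begin{proof}
Here all constants are universal. Assume $h(\bar X)=1$, and let $Z=\B_1\cap\{h\ge0\}$. The function $\tilde h=h-\frac{\eta}{2s}|y|^{2s}$ is $L_a$-harmonic off $\R^n$, superharmonic in $B_1\setminus Z$, and nonnegative on $Z$. So $\tilde h^-$ is subharmonic in $B_1$, and $\tilde h\ge-C\eta$ in $B_{7/8}$. Fix $\ell\le1/4$ with $n\ell^2/(1+a)\le1/32$. For small $\eta$, Harnack's inequality for $\tilde h+C\eta$ gives $\tilde h\ge c$ at the points of $B_{3/4}$ with $|y|\ge\ell$.

Given $x_0\in\B_{1/4}$, consider in the cylinder $\B_{1/4}(x_0)\times(-\ell,\ell)$ the function
$$\tilde h+c\Big(|x-x_0|^2-\frac{n}{1+a}\,y^2\Big).$$
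The bracket is $L_a$-harmonic, so this function is superharmonic off $Z$. It is nonnegative on $Z$ and on the two bases. On the lateral boundary it is at least $c/32-C\eta$, which is positive for small $\eta$. By the minimum principle it is nonnegative, and taking $x=x_0$ gives $h(x_0,y)\ge0$ for $|y|\le\ell$.
\end{proof}

From now on we write $g=g^1$. It is positive off $\R^n$. We deduce a boundary Harnack principle from Lemma \ref{pos} in the manner of \cite{DSbh}.

\begin{prop}\label{bhp}
We have $|G|\le Cg$ near $K$; in particular $\Omega=\{g>0\}$. There are a universal $\beta\in(0,s)$ and a continuous map $q\colon\p\Omega\cap D\to\R^m$, with $q^1\equiv1$, such that
\begin{equation}\label{quot}
|G-q(z)g|\le Cr^\beta g\quad\text{in }B_r(z),\qquad\text{for }z\in\p\Omega\cap K,\ r\le r_0.
\end{equation}
\end{prop}

\begin{proof}
If $h$ is a combination of $g$ and $g^i$, then $\{h<0\}\subset\Omega$, where $\p_y^ah$ is controlled by \eqref{eq}. For $z\in K$ we have $g(z,r_0/2)\ge c$, and $G$ is bounded. So Lemma \ref{pos} applies to $(g\pm tg^i)(z+r_0\,\cdot)$ for small $t>0$. This proves the first claim.

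Now let $z\in\p\Omega\cap K$. The Poisson formula gives
$$g(z,r/2)\ge cr^s,\qquad\int_{B_1}|y|^ag(z+rX)\,dX\le C_*\,g(z,r/2),$$
with $C_*$ universal. The first inequality uses Proposition \ref{nondeg} and $|G|\le Cg$. The second holds because $\int_{B_1}|y|^a\mathcal P(X-\zeta)\,dX\le C_*\mathcal P(\bar X-\zeta)$ for all $\zeta\in\R^n$.

Let $\mu$ and $\omega=\omega(r)$ be the infimum and the oscillation of $g^i/g$ over the points of $B_r(z)$ where $g>0$. Changing the sign of $g^i$ if necessary, we may assume $g^i/g\ge\mu+\omega/2$ at $(z,r/2)$. With $t=\min\{1/4,\eta/(4C_*)\}$, set
$$h=\big(g^i-(\mu+t\omega)g\big)(z+r\,\cdot).$$
Then $h(\bar X)\ge\omega g(z,r/2)/4\ge c\,\omega r^s$ and $h^-\le t\omega g(z+r\,\cdot)$ in $B_1$. Also $\p_y^ah\le Cr^{2s}$ in $\B_1\cap\{h<0\}$. Hence Lemma \ref{pos} applies as soon as $\omega\ge C'r^s$, with $C'$ large. In either case
$$\omega(r/4)\le(1-t)\,\omega(r)+C'r^s.$$
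Therefore $\omega(r)\le Cr^\beta$ for a universal $\beta\in(0,s)$. So $G/g$ has a limit $q(z)$ at $z$, and \eqref{quot} holds. Comparing \eqref{quot} at nearby points shows that $q$ is continuous.
\end{proof}

For $z\in\p\Omega\cap D$ we define
$$g_{z,r}(X)=|q(z)|\,r^{-s}g(z+rX),\qquad\Omega_{z,r}=(\Omega-z)/r=\{g_{z,r}>0\}.$$
Note that $1\le|q|\le C$ on $\p\Omega\cap K$.

\begin{prop}\label{scalaralmost}
If $z\in\p\Omega\cap K$, $r\le r_0$ and $h-g_{z,r}\in H_0^{1,a}(B_1)$, then
\begin{equation}\label{sa}
\J(g_{z,r},B_1)\le\J(h,B_1)+Cr^\beta.
\end{equation}
\end{prop}

\begin{proof}
By truncation we may assume $0\le h\le C$ in $B_1$, and we set $h=g_{z,r}$ outside $B_1$. With $\xi=q(z)/|q(z)|$, write
$$G_r:=r^{-s}G(z+r\,\cdot)=\xi g_{z,r}+F.$$
By \eqref{quot} and Proposition \ref{holder}, $|F|\le Cr^\beta$ in $B_3$. By \eqref{eq}, $F$ is $L_a$-harmonic off $\R^n$, vanishes in $\R^n\setminus\Omega_{z,r}$, and satisfies $|\p_y^aF|\le Cr^s$ in $\Omega_{z,r}$. Caccioppoli's inequality gives $\int_{B_2}|y|^a|\nabla F|^2\le Cr^{2\beta}$.

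Let $\psi$ be a smooth cutoff equal to $0$ in $B_1$ and to $1$ outside $B_2$, and set $H=\xi h+\psi F$. Then $H=G_r$ outside $B_2$, and $\{H\ne0\}\subset\{h\neq0\}$. The energy of $g_{z,r}$ in $B_2$ is bounded, so the rescaled form of \eqref{almostloc} gives
\[\J(g_{z,r},B_2)-Cr^\beta\le\J(G_r,B_2)\le\J(H,B_2)+Cr^s\le\J(h,B_2)+Cr^\beta.\qedhere\]
\end{proof}

\section{Monotonicity formula and blow-up limits}\label{sec:blow}

The arguments in this section are the standard ones of Weiss \cite{W}; see \cite{Al,EKPSS} for the thin problem. Set
$$\mathcal W(u)=\J(u,B_1)-s\int_{\p B_1}|y|^au^2,\qquad R_z(X)=(X-z)\cdot\nabla g(X)-sg(X).$$

\begin{prop}\label{weiss}
There is $C_1$ such that $\theta(z,r)=\mathcal W(g_{z,r})+C_1r^\beta$ is bounded for $z\in\p\Omega\cap K$ and $r\le r_0$, is continuous in $z$, and satisfies
\begin{equation}\label{drop}
\theta(z,r)-\theta(z,\rho)\ge\int_{B_r(z)\setminus B_\rho(z)}\frac{|y|^aR_z^2}{|X-z|^{n+2}}\,dX\qquad\text{for }\rho<r\le r_0.
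\end{equation}
Moreover,
\begin{equation}\label{total}
\int_{\R^{n+1}}\frac{|y|^aR_z^2}{|X-z|^{n+2}}\,dX\le C\qquad\text{for }z\in\p\Omega\cap K.
\end{equation}
\end{prop}

\begin{proof}
Boundedness and continuity follow from Propositions \ref{holder} and \ref{bhp}. Let $u=g_{z,r}$, and let $\hat u$ be the $s$-homogeneous function equal to $u$ on $\p B_1$. For almost every $r$,
$$n\J(\hat u,B_1)=\int_{\p B_1}|y|^a\big(|\nabla u|^2-(X\cdot\nabla u)^2+s^2u^2\big)+\mathcal H^{n-1}(\{u>0\}\cap\p\B_1).$$
Differentiating $\mathcal W(g_{z,r})$, which is locally absolutely continuous in $r$, we find
$$r\frac{d}{dr}\mathcal W(g_{z,r})=n\big(\J(\hat u,B_1)-\J(u,B_1)\big)+\int_{\p B_1}|y|^a(X\cdot\nabla u-su)^2.$$
By \eqref{sa} the first term is at least $-Cr^\beta$. Integration gives \eqref{drop}, since $|q|\ge1$. This bounds the part of \eqref{total} inside $B_{r_0}(z)$. The rest is bounded because $g$ is bounded and has finite energy, and $a<1$.
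\end{proof}

\begin{lem}\label{compact}
Let $z_j\in\p\Omega\cap K$ and $r_j\to0$, and put $g_j=g_{z_j,r_j}$ and $\Omega_j=\Omega_{z_j,r_j}$. Along a subsequence, the following hold.
\begin{enumerate}
\item[(i)] $g_j\to w$ locally uniformly and in $H^{1,a}_{\rm loc}$, and $\Omega_j\to\{w>0\}$ locally in measure. The limit is a minimizer in every $B_R$, and $0\in\p\{w>0\}$.
\item[(ii)] Each compact subset of $\{w>0\}$ is eventually contained in $\Omega_j$. Each compact subset of the interior of $\{w=0\}$ is eventually disjoint from $\Omega_j$.
\item[(iii)] If $\theta(z_j,Rr_j)\to\theta_\infty$ for every $R>0$, then $w$ is a cone of density $\theta_\infty/\omega_n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{holder}, a subsequence converges to some $w$, locally uniformly and weakly in $H^{1,a}_{\rm loc}$. Let $h-w\in H_0^{1,a}(B_R)$ and $R'>R$. Take $\phi\in C_c^\infty(B_{R'})$ with $0\le\phi\le1$ and $\phi=1$ in $B_R$. Use $\phi h+(1-\phi)g_j$ in \eqref{sa}, rescaled to $B_{R'}$. Since $(h-g_j)\nabla\phi\to0$ uniformly, the convexity of $|\cdot|^2$ gives
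$$\J(g_j,B_R)\le\int|y|^a\phi|\nabla h|^2+|\{h\neq0\}\cap\B_R|+|\B_{R'}\setminus\B_R|+o(1).$$
Letting $R'\to R$, we get $\limsup\J(g_j,B_R)\le\J(h,B_R)$. Both terms of $\J$ are lower semicontinuous along the sequence. So $w$ is a minimizer, and the choice $h=w$ gives the convergences in (i). Uniform convergence and the density bound of Proposition \ref{nondeg} then give (ii) and $0\in\p\{w>0\}$.

In case (iii), passing to the limit in \eqref{drop} shows that $w$ is $s$-homogeneous, and $\mathcal W(w)=\theta_\infty$. The variations $(1+t\phi)w$ give $\int_{B_1}|y|^a|\nabla w|^2=s\int_{\p B_1}|y|^aw^2$. Thus $\mathcal W(w)=|\{w>0\}\cap\B_1|$.
\end{proof}

Let $\Reg$ be the set of points of $\p\Omega\cap D$ at which $\Omega$ has density $1/2$, and let $\Sing$ be its complement in $\p\Omega\cap D$.

\begin{cor}\label{flat}
\begin{enumerate}
\item[(i)] At each $z\in\p\Omega\cap D$ the density of $\Omega$ exists and equals $\theta(z,0^+)/\omega_n$. On $\Sing$ it lies in $[1/2+\delta_0,1)$. The set $\Reg$ is open in $\p\Omega$, and $\Sing=\emptyset$ if $n<n^*$.
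\item[(ii)] If $z_j\in\p\Omega$, $z_j\to z_0\in\Reg$ and $r_j\to0$, then the limit in Lemma \ref{compact} is a half-plane solution.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Lemma \ref{compact} with $z_j=z$, together with Theorem \ref{scalar}(a),(c),(d). Openness follows because $\theta(\cdot,0^+)=\inf_r\theta(\cdot,r)$ is upper semicontinuous. For (ii), fix $R>0$ and a small $\rho>0$. For large $j$,
$$\omega_n/2\le\theta(z_j,Rr_j)\le\theta(z_j,\rho)\to\theta(z_0,\rho).$$
Letting $\rho\to0$, we see that Lemma \ref{compact}(iii) applies with $\theta_\infty=\omega_n/2$.
\end{proof}

\section{The size of the boundary and of its singular part}\label{sec:size}

In this section $(S,d)$ denotes either $(\p\Omega\cap K,1)$ or, when $n\ge n^*$, $(\Sing\cap K,n^*)$. We first show that at points of $S$ the function $g$ varies in at least $d$ directions, at every small scale. Consider the nonnegative $n\times n$ matrices
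$$M(z,r)=\int_{B_1}|y|^a\nabla_xg_{z,r}\otimes\nabla_xg_{z,r}=\frac{|q(z)|^2}{r^n}\int_{B_r(z)}|y|^a\nabla_xg\otimes\nabla_xg.$$

\begin{lem}\label{rank}
There are $c,r_1>0$ such that, for $z\in S$ and $r\le r_1$, the $d$-th largest eigenvalue $\mu(z,r)$ of $M(z,r)$ is at least $c$.
\end{lem}

\begin{proof}
Otherwise there are $z_j\in S$ and $\rho_j\to0$ with $\mu(z_j,\rho_j)\le j^{-2nj}$. On one of the $j$ intervals $[j^{-2l}\rho_j,j^{2-2l}\rho_j]$, $1\le l\le j$, the function $\theta(z_j,\cdot)$ increases by at most $C/j$. For this $l$, put $r_j=j^{1-2l}\rho_j$. Then
$$\mu(z_j,r_j)\le(\rho_j/r_j)^n\mu(z_j,\rho_j)\to0.$$
By Lemma \ref{compact}, a subsequence of $g_{z_j,r_j}$ converges to a cone $w$ for which $\int_{B_1}|y|^a\nabla_xw\otimes\nabla_xw$ has rank less than $d$. After a rotation, $w$ depends on fewer than $d$ of the variables $x_i$. If $d=1$, its trace is zero, which is impossible. If $d=n^*$, then $w$ is a half-plane solution by Theorem \ref{scalar}(d). This is also impossible, because $\theta(z_j,r_j)\ge\omega_n(1/2+\delta_0)$.
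\end{proof}

\begin{prop}\label{count}
For $\eps<r_1$, the set $S$ is covered by at most $C\eps^{d-n}$ balls of radius $\eps$.
\end{prop}

\begin{proof}
Let $Z\subset S$ consist of $N\ge1$ points at mutual distances at least $\eps$. It suffices to show that $N\le C\eps^{d-n}$. For $x\in\R^n$ and $t>0$, set
$$\Gamma_t(x)=\frac{e^{-|x|^2/2t}}{(2\pi t)^{n/2}},\qquad p_t(x)=\frac1N\sum_{z\in Z}\Gamma_t(x-z),\qquad\mathcal E(t)=-\int p_t\log p_t\,dx.$$

\emph{Step 1: derivatives of the entropy.} We have $\p_tp_t=\frac12\Delta p_t$. Integration by parts, justified by Gaussian decay, and the identity $\frac12\Delta|\nabla u|^2=|\nabla^2u|^2+\nabla u\cdot\nabla\Delta u$ for $u=\log p_t$ give the classical formulas
$$\mathcal E'=\frac12\int p_t|\nabla\log p_t|^2=-\frac12\int p_t\,\Delta\log p_t,\qquad\mathcal E''=-\frac12\int p_t|\nabla^2\log p_t|^2.$$
Consider the probability weights $\pi_z=\Gamma_t(x-z)/(Np_t(x))$ on $Z$, and their mean $\bar z=\sum_z\pi_zz$. Direct differentiation gives
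$$t\,\nabla^2\log p_t=A-I,\qquad A=A(x,t)=\frac1t\sum_z\pi_z\,(z-\bar z)\otimes(z-\bar z)\ge0.$$
Hence $0\le t\mathcal E'\le n/2$, and
\begin{equation}\label{entropy}
(\mathcal E-t\mathcal E')'=\frac1{2t}\int p_t\,|I-A|^2\,dx.
\end{equation}

\emph{Step 2: a lower bound for $|I-A|^2$.} Let $t=r^2\le r_1^2$, and let $z^*$ be a point of $Z$ nearest to $x$. By Lemma \ref{rank}, $M(z^*,r)\ge c\,\Pi$ for an orthogonal projection $\Pi$ of rank $d$. Expanding $|I-A-\Pi|^2\ge0$, we get
$$|I-A|^2\ge d-2\tr(\Pi A)\ge d-C\tr\big(M(z^*,r)A\big).$$
For fixed $X$, the map $z\mapsto R_z(X)$ is affine with gradient $-\nabla_xg(X)$. Since a variance is at most a second moment,
$$\sum_z\pi_z\big((z-\bar z)\cdot\nabla_xg(X)\big)^2\le\sum_z\pi_zR_z(X)^2.$$
We integrate this over $B_r(z^*)$. As $|z^*-z|\le2|x-z|$ for every $z\in Z$, we obtain
$$|I-A|^2\ge d-\frac{C}{r^{n+2}}\sum_z\pi_z\int_{B_{r+2|x-z|}(z)}|y|^aR_z^2\,dX.$$

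\emph{Step 3: integration over the scales.} Insert this in \eqref{entropy}, use $p_t\pi_z=\Gamma_t(x-z)/N$, and substitute $x=z+r\zeta$. Between $t=\eps^2$ and $t=r_1^2$, the function $\mathcal E-t\mathcal E'$ then increases by at least $d\log(r_1/\eps)$ minus
\begin{multline*}
\frac CN\sum_z\int_{\R^n}\Gamma_1(\zeta)\int_0^\infty\int_{B_{(1+2|\zeta|)r}(z)}|y|^aR_z^2\,dX\,\frac{dr}{r^{n+3}}\,d\zeta\\
=\frac{C}{(n+2)N}\sum_z\int_{\R^n}\Gamma_1(\zeta)(1+2|\zeta|)^{n+2}d\zeta\int_{\R^{n+1}}\frac{|y|^aR_z^2}{|X-z|^{n+2}}\,dX.
\end{multline*}
By \eqref{total}, this error is bounded independently of $Z$ and $\eps$. Since $0\le t\mathcal E'\le n/2$, we conclude that
$$\mathcal E(\eps^2)+d\log(1/\eps)\le\mathcal E(r_1^2)+C.$$
Now $Z\subset K$, so Jensen's inequality gives $\mathcal E(r_1^2)\le-\int p_{r_1^2}\log\Gamma_1\le C$. On the other hand, the points of $Z$ are $\eps$-separated, so $p_{\eps^2}\le C/(N\eps^n)$ and $\mathcal E(\eps^2)\ge\log(N\eps^n)-C$. Therefore $\log(N\eps^{n-d})\le C$.
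\end{proof}

\section{Regularity of $\Reg$}\label{sec:reg}

\subsection{A comparison lemma}
Let $\J_\ell$ be the functional $\J$ with its measure term multiplied by $\ell>0$. The classical comparison with the minimum and the maximum of two functions takes the following quantitative form.

\begin{lem}\label{lattice}
Let $u_1,u_2\in H^{1,a}(B_R)$ be nonnegative, with $(u_1-u_2)^+\in H_0^{1,a}(B_R)$. Suppose that $\J_{\ell_i}(u_i,B_R)\le\J_{\ell_i}(h,B_R)+\sigma$ whenever $h-u_i\in H_0^{1,a}(B_R)$, for $i=1,2$. Then
$$(\ell_1-\ell_2)\,\big|\B_R\cap\{u_1>0\}\cap\{u_2=0\}\big|\le2\sigma.$$
\end{lem}

\begin{proof}
Compare $u_1$ with $\min\{u_1,u_2\}$ and $u_2$ with $\max\{u_1,u_2\}$, and add the two inequalities. The Dirichlet integrals cancel.
\end{proof}

\subsection{Decay of the excess}
We measure the distance of $\p\Omega$ from $C^{1,\gamma}$ hypersurfaces, with $\gamma$ as in Theorem \ref{scalar}. For $z\in\p\Omega\cap D$, let $\Exc(z,r)$ be the infimum of the $\eps>0$ for which some $\varphi\in C^{1,\gamma}(\overline{\B_1})$ satisfies
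\begin{equation}\label{exc}
|\nabla\varphi(0)|=1,\quad[\nabla\varphi]_{C^{0,\gamma}}\le1,\quad\varphi\ge-\eps\ \text{ in }\B_1\cap\Omega_{z,r},\quad\varphi\le\eps\ \text{ in }\B_1\setminus\Omega_{z,r}.
\end{equation}
Then $\Exc\le1$, and \eqref{exc} implies $|\varphi|\le\eps$ on $\B_1\cap\p\Omega_{z,r}$.

\begin{prop}\label{decay}
There is a universal $\rho\in(0,1)$ with the following property. For every $z_0\in\Reg$ there is $r_2>0$ such that
$$\Exc(z,\rho r)\le\tfrac12\big(\Exc(z,r)+r^{\beta/(n+3)}\big)\qquad\text{for }z\in\p\Omega\cap\B_{r_2}(z_0),\ r\le r_2.$$
\end{prop}

\begin{proof}
It suffices to prove the inequality along a subsequence of any given sequence $(z_j,r_j)$ with $z_j\in\p\Omega$, $z_j\to z_0$ and $r_j\to0$. We use the notation of Lemma \ref{compact}. By Corollary \ref{flat}(ii), after a rotation $g_j\to U:=U_{e_n}$. Hence, by Lemma \ref{compact}(ii),
$$\eps_j:=\Exc(z_j,r_j)+r_j^{\beta/(n+3)}\to0.$$
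Let $\varphi_j$ satisfy \eqref{exc} with $\eps=\eps_j$. We may assume $\varphi_j\to\varphi$ in $C^1(\overline{\B_1})$, and then $x_n\varphi\ge0$ in $\B_1$. So $\nabla\varphi(0)=e_n$, and $\p_n\varphi\ge1-|x|^\gamma>0$ in $\B_1$. Put $\tau_j=\kappa\eps_j$, where the constant $\kappa>0$ will be chosen at the end. All the claims below are for large $j$.

\smallskip
\emph{Step 1: $(\Omega_j\cap\B_{1/2})+\tau_je_n\subset\Omega_j$.} Otherwise, along a subsequence, there are $p_j\in\Omega_j\cap\B_{1/2}$ with $p_j+\tau_je_n\notin\Omega_j$. Choose $x_j\in\p\Omega_j$ on the segment between these two points. We may assume $x_j\to\bar x\in\overline{\B_{1/2}}$ and $(p_j-x_j)/\tau_j\to p$. By Corollary \ref{flat}(ii), we may also assume that the sets
$$(\Omega_j-x_j)/\tau_j=\Omega_{z_j+r_jx_j,\,r_j\tau_j}$$
converge to a half-space $\{\zeta\cdot\nu>0\}$ in the sense of Lemma \ref{compact}(ii). Then $p\cdot\nu\ge0\ge(p+e_n)\cdot\nu$, so $\nu_n\le0$.

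On the other hand, if $\zeta\cdot\nu>0$, then eventually $x_j+\tau_j\zeta\in\Omega_j$, and so $\varphi_j(x_j+\tau_j\zeta)-\varphi_j(x_j)\ge-2\eps_j$. In the limit, $\nabla\varphi(\bar x)\cdot\zeta\ge-2/\kappa$ on the whole half-space. Thus $\nabla\varphi(\bar x)$ is a nonnegative multiple of $\nu$. Since $\p_n\varphi(\bar x)>0$, we get $\nu_n>0$, a contradiction.

\smallskip
\emph{Step 2: $g_j(\cdot+\tau_je_n)\ge(1+\tau_j^2)g_j$ in $B_{1/8}$.} Let
$$h_j=\frac{g_j(\cdot+\tau_je_n)-(1+\tau_j^2)g_j}{\tau_j}=\int_0^1\p_ng_j(\cdot+t\tau_je_n)\,dt-\tau_jg_j.$$
By Lemma \ref{compact}(i), $h_j\to\p_nU\ge0$ in the weighted space $L^2(B_{1/2})$. The convergence is locally uniform off $\R^n$, where these functions are $L_a$-harmonic and $\p_nU>0$. If $x\in\B_{1/2}$ and $h_j(x)<0$, then $x\in\Omega_j$, and so $x+\tau_je_n\in\Omega_j$ by Step 1. Hence \eqref{eq} gives
$$\p_y^ah_j\le Cr_j^{2s}/\tau_j\to0\qquad\text{in }\B_{1/2}\cap\{h_j<0\}.$$
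Lemma \ref{pos}, applied to $h_j(\cdot/2)$, proves the claim.

\smallskip
\emph{Step 3: trapping an exact minimizer.} Let $w_j$ be a minimizer in $B_{1/10}$ with the boundary values of $g_j$; it exists by the direct method. Set
$$u_j^\pm=(1+\tau_j^2)^{\mp1}g_j(\cdot\pm\tau_je_n),\qquad\ell_j^\pm=(1+\tau_j^2)^{\mp2}.$$
By Step 2, $u_j^-\le g_j\le u_j^+$ in $B_{1/10}$. By \eqref{sa}, $u_j^\pm$ minimizes $\J_{\ell_j^\pm}$ in this ball up to an error $Cr_j^\beta\le C\eps_j^{n+3}$. Apply Lemma \ref{lattice} to the pairs $(u_j^-,w_j)$ and $(w_j,u_j^+)$. Since $|\ell_j^\pm-1|\ge\tau_j^2/2$, we find, with all sets intersected with $\B_{1/10}$,
\begin{equation}\label{trap}
\big|(\Omega_j+\tau_je_n)\setminus\{w_j>0\}\big|+\big|\{w_j>0\}\setminus(\Omega_j-\tau_je_n)\big|\le C\eps_j^{n+3}/\tau_j^2=o(\tau_j^n).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The energy of $w_j$ is at most $\J(g_j,B_{1/10})\to\J(U,B_{1/10})$, so it has a universal bound. By \eqref{trap}, $\{w_j>0\}\to\{x_n>0\}$ in measure in $\B_{1/10}$. By Theorem \ref{scalar}(a), the free boundary of $w_j$ in $\B_{1/20}$ therefore lies in a strip around $\{x_n=0\}$ whose width tends to zero. Theorem \ref{scalar}(b) now gives
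$$\{w_j>0\}=\{\psi_j>0\}\ \text{ in }\B_{1/40},\qquad\p_n\psi_j\equiv1,\qquad\|\nabla\psi_j\|_{C^{0,\gamma}}\le C_2,$$
with $C_2$ universal and independent of $\kappa$.

Let $x\in\B_{1/50}$. Whichever of $\Omega_j$ and its complement contains $x$ has measure at least $c\tau_j^n$ in $\B_{\tau_j}(x)$. This is clear if $\B_{\tau_j/2}(x)$ does not meet $\p\Omega_j$. If it does, it follows from Corollary \ref{flat}(ii), applied at a boundary point in that ball. In view of \eqref{trap}, the ball $\B_{2\tau_j}(x)$ then meets $\{w_j>0\}$ if $x\in\Omega_j$, and meets $\{w_j=0\}$ if $x\notin\Omega_j$. Thus
$$\psi_j\ge-2C_2\tau_j\ \text{ in }\B_{1/50}\cap\Omega_j,\qquad\psi_j\le2C_2\tau_j\ \text{ in }\B_{1/50}\setminus\Omega_j.$$
Fix $\rho\le1/50$ with $C_2\rho^\gamma\le1$, and take $\kappa=\rho/(4C_2)$. The function $\psi_j(\rho\,\cdot)/(\rho|\nabla\psi_j(0)|)$ satisfies \eqref{exc} at scale $\rho r_j$, with $\eps=2C_2\tau_j/\rho=\eps_j/2$.
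\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The openness of $\Reg$, the density on $\Sing$ and the case $n<n^*$ are in Corollary \ref{flat}(i). The cases $n=n^*$ and $n>n^*$ follow from Proposition \ref{count} with $d=n^*$. With $d=1$, the same proposition shows that the $\eps$-neighbourhood of $\p\Omega\cap K$ has measure at most $C\eps$. Hence, on each compact subset of $D$, the function $\chi_\Omega(\cdot+\xi)-\chi_\Omega$ has $L^1$ norm at most $C|\xi|$ for small $\xi$. So $\Omega$ has locally finite perimeter in $D$.

Finally, let $z_0\in\Reg$. Iterating Proposition \ref{decay}, we get $\Exc(z,r)\le Cr^{\alpha_1}$ for all $z\in\p\Omega$ near $z_0$ and all small $r$, with $\alpha_1>0$ universal. A corresponding function $\varphi$ in \eqref{exc} satisfies
$$|\varphi(x)-\nabla\varphi(0)\cdot x|\le Cr^{\alpha_1}+t^{1+\gamma}\qquad\text{in }\B_t.$$
Choose $t=r^{\alpha_1/(1+\gamma)}$, rename $tr$ as $r$, and put $\alpha=\alpha_1\gamma/(1+\gamma+\alpha_1)$. For all such $z$ and all small $r$, we obtain a unit vector $\nu(z,r)$ with
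\begin{equation}\label{last}
x\cdot\nu(z,r)\ge-Cr^\alpha\ \text{ in }\B_1\cap\Omega_{z,r},\qquad x\cdot\nu(z,r)\le Cr^\alpha\ \text{ in }\B_1\setminus\Omega_{z,r}.
\end{equation}
It follows that $|\nu(z,r)-\nu(z',r')|\le Cr^\alpha$ whenever $\B_{r'}(z')\subset\B_r(z)$ and $r'\ge r/2$. Summing over dyadic scales, we see that $\nu(z)=\lim_{r\to0}\nu(z,r)$ exists, that it is $C^{0,\alpha}$ in $z$, and that \eqref{last} holds with $\nu(z)$ in place of $\nu(z,r)$.

Consequently, each $z\in\p\Omega$ near $z_0$ is the vertex of two opposite truncated circular cones of fixed size and axis $\nu(z_0)$, one inside $\Omega$ and one outside. So near $z_0$ the set $\p\Omega$ is a Lipschitz graph over $\nu(z_0)^\perp$. By \eqref{last} this graph is differentiable at every point, with normal $\nu(z)$. Hence it is of class $C^{1,\alpha}$.
\end{proof}

\end{document}
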